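\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Delaunay-type ends at arbitrary points]{Attaching Delaunay-type Ends at Arbitrary Points of a Constant Scalar Curvature Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silva Santos attached a Delaunay-type end to a nondegenerate compact manifold of constant positive scalar curvature at any point where the Weyl tensor vanishes to order $[\frac{n-6}{2}]$, in such a way that the new metrics converge to the original one. We remove the condition on the Weyl tensor in every dimension and replace nondegeneracy by a weaker topological condition. Any finite set of points and any small necksizes, independent of one another, may be prescribed. With no hypothesis at all the statement is false, even for Yamabe metrics. We give a necessary and sufficient condition for an arbitrary metric of constant positive scalar curvature to be a limit of complete ones whose singular sets shrink to given points.
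\end{abstract}

\maketitle

\section{Introduction}

By the work of Yamabe, Trudinger, Aubin and Schoen, every conformal class on a closed manifold of dimension $n\ge3$ contains a metric of constant scalar curvature; see \cite{LP}. The {\it singular Yamabe problem} asks for such a metric, now required to be complete, on the complement of a closed set $X$. In this paper the manifold $M^n$ is closed and connected, $n\geq 3$, the set $X=\{p_1,\dots,p_k\}$ is finite and nonempty, and the scalar curvature is $n(n-1)$.

On the round sphere there is no solution for $k=1$, by Caffarelli, Gidas and Spruck \cite{CGS}. Solutions for $k\ge2$ were found by Schoen \cite{S} and later by Mazzeo and Pacard \cite{MP}. Their ends are asymptotic to Delaunay metrics, which are periodic metrics on $\R\times\Sp^{n-1}$ indexed by a necksize $\eps$.

Suppose now that $g_0$ has scalar curvature $n(n-1)$. One would like to attach such ends to $(M,g_0)$ while changing $g_0$ as little as one wishes away from $X$. Call $g_0$ {\it nondegenerate} if
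$$K:=\ker(\Delta_{g_0}+n)$$
is trivial. Byde \cite{By} attached ends to nondegenerate metrics at points near which they are conformally flat. Chru\'sciel and Pollack \cite{CP} asked whether ends can be added at any points of any such manifold. The best answer so far is the following.

\begin{theorem}[Silva Santos, \cite{SS}]\label{t:SS}
Assume that $g_0$ is nondegenerate and that its Weyl tensor satisfies $\nabla^jW(p)=0$ for $0\le j\le[\frac{n-6}2]$. Then for all small $\eps>0$ there is a complete, asymptotically Delaunay metric $g_\eps\in[g_0]$ of scalar curvature $n(n-1)$ on $M\setminus\{p\}$, and $g_\eps\to g_0$ on compact sets as $\eps\to0$.
\end{theorem}

Several points are also treated in \cite{SS}, with comparable necksizes, and it is asked there whether the order of vanishing can be lowered.

Mere existence in a conformal class has advanced a great deal recently. Li and Zhang \cite{LZ} solved the problem on the sphere for all closed sets of dimension less than $\frac{n-2}{2}$ with at least two points. For general manifolds there is the following result.

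\begin{theorem}[Chen--Ma, \cite{CM}]
If $(M,g)$ has positive Yamabe constant and $k\ge2$, then $M\setminus X$ carries a complete metric conformal to $g$ with scalar curvature $n(n-1)$.
\end{theorem}

Han, Jiang, Wang, Xiong and Zhang \cite{H2} have announced existence, with Delaunay asymptotics, for all $k\ge1$ when $M$ is not conformally the round sphere. The solutions of \cite{CM} are built on small multiples of Green functions. They perturb the zero solution, and they do not approximate a given metric $g_0$.

Our main result is that the condition on the Weyl tensor in Theorem \ref{t:SS} is unnecessary. To state it, let the {\it flatness order} $d(p)\in\{2,3,\dots,\infty\}$ be the supremum of the integers $d$ such that some metric in $[g_0]$ equals $\delta+O(|x|^d)$ in some chart centered at $p$. For $n\ge4$, $d(p)-2$ is the order of vanishing of $W$ at $p$ (compare \cite{B1}); our proofs do not use this fact.

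\medskip
\noindent{\bf Main Theorem:} {\it Let $(M^n,g_0)$ have scalar curvature $n(n-1)$. Assume that $g_0$ is nondegenerate or, more generally, essential. Let $X=\{p_1,\dots,p_k\}$ be arbitrary. Then there is $\eps_0>0$ such that for every $\eps\in(0,\eps_0)^k$ there is a complete metric $g_\eps=u_\eps^{4/(n-2)}g_0$ on $M\setminus X$ with the following properties:
\begin{enumerate}
\item[i)] $g_\eps$ has scalar curvature $n(n-1)$;
\item[ii)] $g_\eps$ is asymptotically Delaunay at $p_i$, with necksize exactly $\eps_i$;
\item[iii)] $g_\eps\to g_0$ smoothly on compact subsets of $M\setminus X$ as $\eps\to0$.
\end{enumerate}
If $g_0$ is nondegenerate and $\Gamma_p$ is the Green function of $-(\Delta_{g_0}+n)$, then, uniformly on compact subsets of $M\setminus X$,
\begin{equation}\label{e:rate}
u_\eps=1+\sum_i\hat\mu_i\Gamma_{p_i}+o\Big(\sum_i\hat\mu_i\Big),\qquad \hat\mu_i\asymp\eps_i^{\max\left\{2,\frac{n-2}{2d(p_i)}\right\}}.
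\end{equation}}
\medskip

Thus the Weyl tensor is no obstacle. If $n>10$ and $W(p)\ne0$, it even improves the rate of convergence from $\eps^2$ to $\eps^{(n-2)/4}$.

The word {\it essential} refers to the usual finite-dimensional reduction. For small $\phi\in K$ there is a unique function $v_\phi$ near $1$ such that $v_\phi-1-\phi\perp K$ and
\begin{equation}\label{e:LS}
v_\phi-\tfrac4{n(n-2)}\Delta_{g_0}v_\phi-v_\phi^{\frac{n+2}{n-2}}\in K .
\end{equation}
The element \eqref{e:LS} is the gradient $\nabla f(\phi)$ of a smooth function $f$. The metric $g_0$ is essential if, for instance, $0$ is an isolated critical point of $f$ with nonzero local degree, or with a nonzero critical group. The general notion is given in Definition \ref{d:ess}. It also applies to compact sets of metrics, and this yields a statement with no nondegeneracy assumption of any kind.

\begin{theorem}\label{t:yam}
Suppose that $(M,g)$ has positive Yamabe constant and is not conformally the round sphere. For every $X$ there is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)^k$, there is a complete metric $g_\eps\in[g]$ on $M\setminus X$ satisfying i) and ii). As $\eps\to0$, the metrics $g_\eps$ approach the set of Yamabe minimizers in $[g]$ of scalar curvature $n(n-1)$, smoothly on compact subsets of $M\setminus X$.
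\end{theorem}

Next we consider an arbitrary $g_0$. Let $\pi_p\in K$ be defined by $\int_M\pi_p\phi=\phi(p)$ for all $\phi\in K$. Let $\mathcal C\subset K$ be the cone of all limits of sequences $\nabla f(\phi_\nu)/\sigma_\nu$ with $\phi_\nu\to0$ and $\sigma_\nu\downarrow0$. Note that $0\in\mathcal C$.

\begin{theorem}\label{t:crit}
Let $g_0$ be any metric of scalar curvature $n(n-1)$. The following are equivalent.
\begin{enumerate}
\item[a)] $\sum_i\theta_i\pi_{p_i}\in\mathcal C$ for some $\theta_i\ge0$, not all zero.
\item[b)] There are finite sets $X_\nu\supset X$, converging to $X$ in the Hausdorff distance, and complete metrics in $[g_0]$ of scalar curvature $n(n-1)$ on $M\setminus X_\nu$, converging to $g_0$ uniformly on compact subsets of $M\setminus X$.
\end{enumerate}
In this case the metrics can be taken asymptotically Delaunay, with $X_\nu\setminus X$ containing at most $2\dim K$ points. If the $\pi_{p_i}$ span $K$ and a) holds with all $\theta_i>0$, one can take $X_\nu=X$.
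\end{theorem}

In particular, any $g_0$ is such a limit, with $X_\nu=X$, as soon as every nonzero $\phi\in K$ is negative somewhere on $X$. On the sphere, a) is the familiar balancing condition $\sum\theta_ip_i=0$. The criterion also shows that the remaining hypothesis of the Main Theorem cannot be dropped.

\begin{corollary}\label{c:sharp}
a) If $\dim K=1$, the conclusion of the Main Theorem holds for every one-point set $X$ if and only if $g_0$ is essential.

b) For every $n\ge3$ there is a locally conformally flat Yamabe minimizer $g_0$ on $\Sp^1\times\Sp^{n-1}$ such that, for $p$ in a dense open set, $g_0$ is not a locally uniform limit of complete metrics in $[g_0]$ of scalar curvature $n(n-1)$ on $M\setminus\{p\}$.
\end{corollary}

Two points are left open. We do not claim that $g_\eps$ depends continuously on $\eps$. Also, for inessential $g_0$, we do not decide whether the auxiliary points in Theorem \ref{t:crit} are needed outside the case described in its last sentence.

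Following Schoen \cite{S}, we regard an end as a string of spheres, or bubbles; see \cite{ADGW} for the fractional equation, and \cite{MPV,Pr} for finite towers of bubbles. The string is under a tension determined by the necksize, which must be balanced by the forces on the first bubble. These come from $g_0$ and from the Weyl tensor. The second force is governed by a quadratic form familiar from \cite{B1,B2,KMS}, whose sign on the leading homogeneous term of the metric is also used in \cite{CM}. Both forces pull the same way, so the curvature can be absorbed by making the first bubble smaller and moving its center. We cut each string after $N$ bubbles, pull on the last one with the required tension, solve this problem by a topological argument, and let $N\to\infty$.

The paper is organized as follows. Section \ref{s:pre} collects facts about Delaunay-type solutions, bubbles and reductions. In Section \ref{s:proj} we solve the equation modulo a finite-dimensional space, uniformly in $N$. The remaining equations are computed near $X$ in Section \ref{s:int} and away from $X$ in Section \ref{s:ext}. Section \ref{s:main} proves the Main Theorem and Theorem \ref{t:yam}. Section \ref{s:deg} proves Theorem \ref{t:crit} and Corollary \ref{c:sharp}.

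\section{Preliminaries}\label{s:pre}

\subsection{Constant scalar curvature equation}
Put
$$\gamma=\tfrac{n-2}2,\quad q=\tfrac{n+2}{n-2},\quad a=\tfrac4{n(n-2)},\quad c_n=\tfrac{n-2}{4(n-1)},\quad L_g=a(-\Delta_g+c_nR_g).$$
The metric $u^{4/(n-2)}g$ has scalar curvature $n(n-1)$ exactly when
\begin{equation}\label{e:Y}
L_gu=u^q .
\end{equation}
The associated energy is $J_g(u)=\int_M\big(\frac12uL_gu-\frac1{q+1}u_+^{q+1}\big)$. For $g\in[g_0]$ the inverse $G$ of $L_g$ has a positive kernel comparable to $\operatorname{dist}^{2-n}$. We write $\ip\cdot\cdot$ for the $L^2$ product, $\delta$ for the Euclidean metric, and $r=|x|$. Since $\gamma<n-2$, isolated singularities of size $O(r^{-\gamma})$ are removable for linear elliptic equations with smooth coefficients.

\subsection{Delaunay-type solutions}
With $u=r^{-\gamma}w(t,\theta)$ and $t=-\log r$, equation \eqref{e:Y} for $g=\delta$ becomes
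\begin{equation}\label{e:cyl}
a(w_{tt}+\Delta_\theta w-\gamma^2w)+w^q=0 .
\end{equation}
For $0<\eps<(\frac{n-2}n)^{(n-2)/4}$ let $\varphi_\eps(t)$ be the periodic solution with minimum $\varphi_\eps(0)=\eps$. It satisfies $\varphi_\eps<1$; see \cite{MP}. We call $u$ {\it asymptotically Delaunay with necksize $\eps$} if, in normal coordinates,
$$u=r^{-\gamma}\varphi_\eps(-\log r+T)(1+O(r^\alpha))$$
for some $T\in\R$ and $\alpha>0$. This is a conformally invariant property of the metric $u^{4/(n-2)}g$, and it implies completeness of the end.

Let $D=-\gamma-x\cdot\nabla$, and define the Pohozaev integral
$$\mathcal P(r,u)=\int_{\Sp^{n-1}}\Big(\frac a2\big(w_t^2-|\nabla_\theta w|^2-\gamma^2w^2\big)+\frac{w_+^{q+1}}{q+1}\Big)d\theta .$$
If $u$ is $C^2$ in a ball, then
\begin{equation}\label{e:poh}
\int_{r<R}(L_\delta u-u_+^q)\,Du\,dx=\mathcal P(R,u).
\end{equation}
On $r^{-\gamma}\varphi_\eps$ the Pohozaev integral equals $-\tau(\eps)$, where
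$$\tau(\eps)=\tfrac{n-2}{2n}|\Sp^{n-1}|(\eps^2-\eps^{q+1})$$
is increasing in $\eps$.

\begin{lemma}\label{l:jac}
Every bounded solution on $\R\times\Sp^{n-1}$ of the linearization of \eqref{e:cyl} at $\varphi_\eps$ is independent of $\theta$.
\end{lemma}
\begin{proof}
On spherical harmonics of degree one, the solutions are spanned by $e^{\pm t}(\varphi_\eps'\pm\gamma\varphi_\eps)$, and no nontrivial combination is bounded. In higher degrees the equation is $\psi''=c(t)\psi$ with $c\ge\gamma^2+2n-q/a>0$.
\end{proof}

The next lemma goes back to \cite{KMPS,M}; see also \cite{H1}.

\begin{lemma}\label{l:asy}
Let $g=\delta+O(r^2)$ be smooth, and let $u$ solve \eqref{e:Y} in a punctured ball with $C^{-1}\le r^\gamma u\le C$. If $\mathcal P(r_j,u)\to-\tau(\eps)$ along some sequence $r_j\to0$, then $u$ is asymptotically Delaunay with necksize $\eps$.
\end{lemma}
\begin{proof}
All derivatives of $w$ are bounded, and $w$ solves \eqref{e:cyl} up to an error that is $O(e^{-2t})$ with its derivatives. Hence $\mathcal P(r,u)\to-\tau(\eps)$ as $r\to0$. By \cite[Theorem 8.1]{CGS}, positive singular solutions on $\R^n\setminus\{0\}$ are radial. So every limit of translates of $w$ is a translate of $\varphi_\eps$.

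Let $\psi$ be the derivative of $w$ along a rotation field, and put $S(t)=e^{-t}+\sup_{t'\ge t}|\psi|$. We claim that $S(t+R)\le\frac12S(t)$ for some $R$ and all large $t$. Otherwise there are $t_\nu,t_\nu'$ with $t'_\nu-t_\nu\to\infty$ and $\max|\psi(t'_\nu,\cdot)|\ge\frac14S(t_\nu)$. Then $\psi(t_\nu'+\cdot)/S(t_\nu)$ subconverges to a nonzero bounded solution of the linearized equation with zero spherical means. This contradicts Lemma \ref{l:jac}.

Thus $w-\bar w=O(e^{-\alpha t})$ for some $\alpha>0$, where $\bar w$ is the spherical mean. So $\bar w$ solves the Delaunay ODE up to $O(e^{-\alpha t})$. In energy and angle coordinates near the periodic orbit, the energy converges exponentially. Hence so does the difference between the angle and a linear function of $t$.
\end{proof}

\subsection{Conformal coordinates}
Fix $X$. For $p\in X$ write $d=d(p)$ and $m=\min\{2d,\gamma\}$. Call $p$ {\it curved} if $2d\le\gamma$. Choose a metric $g$, with $g_0=u_0^{4/(n-2)}g$, and disjoint charts $\{r<2\}$ centered at the points of $X$, in which
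$$g=\exp(h),\qquad \operatorname{tr}h=0,\qquad h=O(r^2),\qquad h=O(r^\beta).$$
Here $\beta=d$ at a curved point, and $\beta\in(\gamma/2,\gamma)$ at the other points. Radius $2$ is achieved by a constant rescaling. In both cases $\beta<\gamma$.

At a curved point let $H$ be the Taylor term of $h$ of degree $d$. It is not of the form
$$(\mathcal DY)_{ij}=\partial_iY_j+\partial_jY_i-\tfrac2n(\operatorname{div}Y)\delta_{ij}$$
with $Y$ smooth. Indeed, $Y$ could then be taken homogeneous of degree $d+1$, and the chart $x+Y(x)$ would show that $d(p)>d$.

Expand $L_g=L_\delta+L_1^h+L_2^h+\cdots$ in powers of $h$. The terms are formally symmetric, and
$$L_1^hu=a\big(\partial_i(h_{ij}\partial_ju)+c_n(\partial_i\partial_jh_{ij})u\big).$$
For $r\le\rho\le3$ write $[u]_\rho=|u|+\rho|\nabla u|+\rho^2|\nabla^2u|$. Then
\begin{equation}\label{e:Lg}
|(L_g-L_\delta)u|\le C\rho^{\beta-2}[u]_\rho,\qquad |(L_g-L_\delta-L_1^h)u|\le C\rho^{2\beta-2}[u]_\rho .
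\end{equation}

\subsection{Bubbles}
For $y=(\log\lambda,z)\in\R\times\R^n$ let
$$B_y(x)=\Big(\frac{2\lambda}{\lambda^2+|x-\lambda z|^2}\Big)^\gamma,\qquad Z_{y,l}=\partial_{y_l}B_y\quad(0\le l\le n).$$
Then $L_\delta B_y=B_y^q$ and $Z_{y,0}=DB_y$. Also $\int B_y^q=\kappa\lambda^\gamma$, where $\kappa=2^{\gamma+1}\gamma a|\Sp^{n-1}|$. By stereographic projection, the $Z_{y,l}$ span the kernel of $L_\delta-qB_y^{q-1}$ in $\dot H^1(\R^n)$. Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$, and put
$$\zeta_{y,l}=\chi(r/\lambda)B_y^{q-1}Z_{y,l}.$$
The matrix $\ip{\zeta_{y,l}}{Z_{y,l'}}$ is positive definite and independent of $\lambda$.

\begin{lemma}\label{l:liou}
Let $\psi=O(r^{-\gamma})$ solve $(L_\delta-qB_y^{q-1})\psi=F$ on $\R^n\setminus\{0\}$, where $F$ is smooth on $\R^n$ and $F=O(r^{-\gamma-2-\eta})$ for some $\eta>0$. Then $\psi\in\dot H^1$. If $F=\sum c_l\zeta_{y,l}$ and $\psi\perp\zeta_{y,l}$ for all $l$, then $c=0$ and $\psi=0$.
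\end{lemma}
\begin{proof}
The singularity is removable, $\Delta\psi\in L^{2n/(n+2)}$, and $\psi\to0$ at infinity. So $\psi$ is the Newtonian potential of $-\Delta\psi$ and lies in $\dot H^1$. In the second case, testing with the $Z_{y,l}$ gives $c=0$. Then $\psi$ is a combination of the $Z_{y,l}$, and so it vanishes.
\end{proof}

Let $H$ be a trace-free symmetric tensor that is either smooth with compact support or polynomial of degree less than $\gamma$. The tensor $B_y\nabla^2B_y-\frac n{n-2}dB_y\otimes dB_y$ is pure trace, so integration by parts gives $\int B_yL_1^HB_y=0$. Differentiating in $y$,
\begin{equation}\label{e:ein}
\int_{\R^n} Z_{y,l}\,L_1^HB_y=0 .
\end{equation}
Since $L_1^HB_y\in L^{2n/(n+2)}$, there is a unique $\psi_y\in\dot H^1$ orthogonal to all $\zeta_{y,l}$ with $(L_\delta-qB_y^{q-1})\psi_y=-L_1^HB_y$. It is a critical point of
$$\psi\longmapsto\int_{\R^n}\Big(\tfrac12B_yL_2^HB_y+\psi L_1^HB_y+\tfrac a2|\nabla\psi|^2-\tfrac q2B_y^{q-1}\psi^2\Big).$$
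Let $\mathcal F_H(y)$ be the critical value. By criticality,
\begin{equation}\label{e:dF}
\partial_{y_l}\mathcal F_H=\int_{\R^n}\Big(Z_{y,l}L_2^HB_y+\psi_yL_1^HZ_{y,l}-\tfrac{q(q-1)}2B_y^{q-2}Z_{y,l}\psi_y^2\Big).
\end{equation}

\begin{lemma}\label{l:P}
At a curved point, $\mathcal F_H(y)=-\lambda^{2d}P(z)$, where $P$ is an everywhere positive polynomial of degree at most $2d$.
\end{lemma}
\begin{proof}
By scaling and translation, $\mathcal F_H(y)=\lambda^{2d}\mathcal F_{H(\cdot+z)}(0)$, and $\mathcal F_H$ is quadratic in $H$. It remains to prove that $\mathcal F_H(y)<0$.

Let $\hat g=B_y^{4/(n-2)}\delta$ be the round metric, and regard $H$ as a field of endomorphisms on the sphere. We have $J_g(u)=\mathcal S(u^{4/(n-2)}g)$, where
$$\mathcal S(\tilde g)=\tfrac1{2n(n-1)}\int\big(R_{\tilde g}-(n-1)(n-2)\big)dv_{\tilde g}.$$
The metric $\hat g$ is critical for $\mathcal S$. The Hessian $\mathcal S''$ at $\hat g$ has the Lie derivatives in its kernel, and it makes transverse traceless tensors orthogonal to conformal variations. On a transverse traceless tensor $A$ it equals $-c\int(|\nabla A|^2+2|A|^2)$ with $c>0$; see \cite[4.G]{Be}.

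First let $H$ have compact support, and decompose $H=H^{TT}+\mathcal DY$ on the sphere. Then $\mathcal F_H(y)$ is the critical value of $\frac12\mathcal S''$ on the tensors $H+\phi\hat g$. It is attained when $H+\phi\hat g=H^{TT}+\mathcal L_Y\hat g$. Hence
$$\mathcal F_H(y)\le-c\|H^{TT}\|_{L^2(\hat g)}^2 .$$

For our polynomial $H$, apply this to cutoffs $H_R$ of $H$ at radius $R\to\infty$. As $d<\gamma$, dominated convergence gives $H_R\to H$ in $L^2(\hat g)$, $L_1^{H_R}B_y\to L_1^HB_y$ in $L^{2n/(n+2)}$, and $B_yL_2^{H_R}B_y\to B_yL_2^HB_y$ in $L^1$. So the inequality persists. If $H^{TT}=0$, then $H=\mathcal DY$ with $Y\in W^{1,2}(\Sp^n)$, and $Y$ is smooth on $\R^n$ by ellipticity. We have excluded this.
\end{proof}

\subsection{Reductions and blocks}
A {\it reduction} is a finite-dimensional smooth submanifold $V$ of the positive functions in $C^{2,\alpha}(M)$, together with a smooth family of subspaces $E_v$, $v\in V$, of a fixed finite-dimensional space of smooth functions, such that:
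\begin{enumerate}
\item[R1)] $e_v:=L_gv-v^q\in E_v$;
\item[R2)] if $\psi\perp E_v$ and $(L_g-qv^{q-1})\psi\in E_v$, then $\psi=0$;
\item[R3)] the $L^2$ pairing between $T_vV$ and $E_v$ is perfect.
\end{enumerate}
We put $f=J_g|_V$, so that $df(\dot v)=\ip{e_v}{\dot v}$. We write $\Pi_v$ for the orthogonal projection onto $E_v$. Reductions are conformally invariant if we let the elements of $E_v$ transform like $u^q$. For $g=g_0$ we have $L_{g_0}-q=-a(\Delta_{g_0}+n)$. So the functions $v_\phi$ in \eqref{e:LS}, with $E_v=K$, form a reduction, which we call {\it standard}.

A {\it block} for a $C^1$ function $f$ on a manifold is a compact set $\mathcal B$ defined, within some open set, by finitely many smooth inequalities $b_l\le0$, each labelled {\it exit} or {\it entrance}, with the following property. At each point of $\mathcal B$ where some $b_l$ vanish, there is a vector $Y$ with $df(Y)<0$, such that $db_l(Y)>0$ for the vanishing exit functions and $db_l(Y)<0$ for the vanishing entrance functions. Let $\mathcal B^-\subset\mathcal B$ be the set where some exit function vanishes. The next lemma is Wa\.zewski's principle; see \cite{Co}.

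\begin{lemma}\label{l:waz}
If $H_*(\mathcal B,\mathcal B^-)\ne0$, then $f$ has a critical point in $\mathcal B$.
\end{lemma}
\begin{proof}
Otherwise a partition of unity gives a smooth field $Y$ with $df(Y)<0$ on $\mathcal B$ and with the above boundary behavior. Every orbit leaves $\mathcal B$, and it does so transversally when it first meets $\mathcal B^-$. So the exit time is continuous, and $\mathcal B^-$ is a deformation retract of $\mathcal B$.
\end{proof}

\begin{definition}\label{d:ess}
A compact set $\mathcal K$ of positive solutions of \eqref{e:Y} on $M$ is {\it essential} if it lies in a reduction $V$ and every neighborhood of $\mathcal K$ in $V$ contains a block for $f$ with $H_*(\mathcal B,\mathcal B^-)\ne0$. The metric $g_0$ is essential if $\{u_0\}$ is.
\end{definition}

A nondegenerate metric is essential, since its standard reduction is a point. An isolated critical point of $f$ has arbitrarily small Gromoll--Meyer pairs. These are blocks, their homology is given by the critical groups, and their Euler characteristic is the local degree \cite[Chapters I and II]{Ch}. This justifies the examples in the introduction.

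\begin{lemma}\label{l:yam}
Under the hypotheses of Theorem \ref{t:yam}, the set $\mathcal K$ of Yamabe minimizers solving \eqref{e:Y} is essential.
\end{lemma}
\begin{proof}
The Yamabe constant is less than that of the sphere \cite{LP}, so $\mathcal K$ is nonempty and compact. Fix $\Lambda>\max_{v\in\mathcal K}\|qv^{q-1}\|_\infty$. Let $E$ be spanned by the eigenfunctions of $L_g$ with eigenvalue at most $\Lambda$; it contains the positive first eigenfunction. Put $E_v=E\cap v^\perp$ and
$$V=\{v>0:\ qv^{q-1}<\Lambda,\ L_gv-v^q\in E_v\}.$$

For $v\in V$ the quadratic form of $\mathcal L=L_g-qv^{q-1}$ is positive definite on $E^\perp$, and $\ip{\mathcal Lv}v=(1-q)\int v^{q+1}<0$. So it is nondegenerate on $E_v^\perp=\R v\oplus E^\perp$, which is R2). The set $V$ is cut out by the equations $\Pi_{E^\perp}(L_gv-v^q)=0$ and $\ip{L_gv-v^q}v=0$. Their differential on $E_v^\perp$ is $\psi\mapsto(\Pi_{E^\perp}\mathcal L\psi,\ip{\mathcal L\psi}v)$. It has index zero and is injective, so it is an isomorphism. Hence $V$ is a manifold and R3) holds.

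On $V$ we have $\ip{L_gv}v=\int v^{q+1}$, so $f$ is a positive multiple of the Yamabe quotient raised to the power $n/2$. Thus $\mathcal K$ is the set of minima of $f$. Let $O$ be a relatively compact neighborhood of $\mathcal K$ in $V$. Choose a regular value $c$ with $\min f<c<\inf_{\partial O}f$. Then $O\cap\{f\le c\}$ is a nonempty block with empty exit set.
\end{proof}

\section{The Projected Problem}\label{s:proj}

\subsection{Strings of bubbles}
Fix a reduction $V$, a compact set $V_0\subset V$ and a constant $C_0$. A {\it configuration} consists of an integer $N\ge2$, a vector $\eps\in(0,1)^k$, a function $v\in V_0$, and parameters $y_{ij}=(\log\lambda_{ij},z_{ij})$ for $1\le i\le k$ and $1\le j\le N$. When we work in the chart of $p_i$ we drop the index $i$; in particular $\eps$ then means $\eps_i$. We require $|z_j|\le C_0$, $z_N=0$, and
\begin{equation}\label{e:adm}
C_0^{-1}\eps^2\le\lambda_1^m\le C_0\eps^2,\qquad C_0^{-1}\eps^2\le(\lambda_{j+1}/\lambda_j)^\gamma\le C_0\eps^2 .
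\end{equation}

Let $\be=\max_i\eps_i$, which is always assumed small. {\it All constants, and all terms $o(\cdot)$ as $\be\to0$, are uniform in $N$, in $j$ and in the configuration.} No relation among the $\eps_i$ is assumed. By \eqref{e:adm},
$$\lambda_1^\gamma\le C\eps^2,\qquad\lambda_1^\beta\le C\eps,$$
and $\lambda_1^\beta=o(\eps)$ if $p$ is not curved.

Write $B_j$, $Z_{j,l}$, $\zeta_{j,l}$ for the functions with parameter $y_j$. The approximate solution is
$$U=v+\sum_{i,j}\chi_0B_{ij},$$
where $\chi_0$ is a cutoff supported in $\{r<1\}$ and equal to $1$ on $\{r\le\frac12\}$. Define neck radii and annuli by
$$r_{j-1}=\eps^{-1/\gamma}\lambda_j\quad(1\le j\le N),\qquad r_N=0,\qquad A_j=\{r_j\le r\le r_{j-1}\}.$$
Then $r_0^\gamma\le C\eps$, and $r_j\asymp\eps^{1/\gamma}\lambda_j$ for $1\le j<N$.

\subsection{Function spaces}
In each chart $\{r<1\}$ put $\rho=r+\lambda_N$. Outside these charts put $\rho=1$ and $\eps=\be$. We use the weights
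$$\omega=\be+\eps\rho^{-\gamma},\qquad\omega'=\be\rho^{-1}+\eps\rho^{-\gamma-2},$$
and the norms $\|\psi\|_\omega=\sup|\psi|/\omega$ and $\|F\|_{\omega'}=\sup|F|/\omega'$. Since $2<\gamma+2<n$,
\begin{equation}\label{e:G}
\|GF\|_\omega\le C\|F\|_{\omega'}.
\end{equation}

We have $\rho^\gamma B_j\le C\min\{\rho/\lambda_j,\lambda_j/\rho\}^\gamma$. Summing geometric series gives $\rho^\gamma U\le C$ and
\begin{equation}\label{e:dom}
U-B_j\le C\eps\rho^{-\gamma}\le CB_j\ \text{ on }A_j,\qquad U-v\le C\eps\rho^{-\gamma}\ \text{ for }r\ge r_0 .
\end{equation}
According to whether $\eps\rho^{-\gamma}\ge\be$ or not, at each point one of the following holds:
\begin{equation}\label{e:dich}
\text{(I)}\ \ \omega\le2\rho^2\omega';\qquad\quad\text{(II)}\ \ \omega\le2\be\le2\rho\omega'\ \text{ and }\ U\le C .
\end{equation}
For the last bound, note that in the second case $\rho^\gamma\ge\eps$, while $U-v\le C\lambda_1^\gamma\rho^{-2\gamma}$.

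\subsection{The linearized operator}
For vectors $c_{ij}\in\R^{n+1}$ write $\Sigma_c=\sum c_{ij,l}\zeta_{ij,l}$. Fix $s>n$.

\begin{lemma}\label{l:lin}
Let $\be$ be small and $F\in L^\infty$. The equation
$$(L_g-qU^{q-1})\psi=F+e+\Sigma_c$$
has a unique solution $(\psi,e,c)$ with $\psi\in W^{2,s}$, $e\in E_v$, and any prescribed values of $\Pi_v\psi$ and $\ip\psi{\zeta_{ij,l}}$. Moreover,
$$\|\psi\|_\omega+\frac{|e|}\be+\max\frac{|c_{ij}|}{\eps_i}\le C\Big(\|F\|_{\omega'}+\frac{|\Pi_v\psi|}\be+\max\frac{|\ip\psi{\zeta_{ij,l}}|}{\eps_i}\Big).$$
\end{lemma}
\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that along a sequence with $\be\to0$ the left side equals $1$ and the expression in parentheses tends to $0$.

Choose any sequence of indices $(i,j)$. The functions $\eps^{-1}\lambda_j^\gamma\psi(\lambda_jx)$ are bounded by $(|x|+\lambda_N/\lambda_j)^{-\gamma}+C\be\eps$. They subconverge locally uniformly on $\R^n\setminus\{0\}$, and on $\R^n$ if $j=N$. The limit is as in the second part of Lemma \ref{l:liou}. Hence it is zero, and $c_{ij}/\eps_i\to0$.

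Similarly, $\psi/\be$ subconverges on $M\setminus X$ to a function that is $O(r^{-\gamma})$. The limit extends smoothly across $X$ and vanishes by R2). Hence also $e/\be\to0$.

It follows that, for each fixed $R$, we have $U^{q-1}\psi=o(\omega')$ uniformly on $\{\rho\ge R^{-1}\}$ and on all the sets $\{R^{-1}\le\rho/\lambda_j\le R\}$. Outside these sets $\rho^\gamma U\le CR^{-\gamma}$, so \eqref{e:dich} gives $U^{q-1}\omega\le CR^{-1}\omega'$. Thus $\|U^{q-1}\psi\|_{\omega'}\to0$. The supports of the $\zeta_{ij,l}$ for different $(i,j)$ are disjoint, so $\|F+e+\Sigma_c\|_{\omega'}\to0$ as well. By \eqref{e:G}, $\|\psi\|_\omega\to0$, which is a contradiction.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{p:proj}
For small $\be$ there are $u$, $e\in E_v$ and $c$ such that
\begin{equation}\label{e:proj}
L_gu-u_+^q=e+\Sigma_c,\qquad u-v\perp E_v,\qquad\ip{u-B_{ij}}{\zeta_{ij,l}}=0,
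\end{equation}
and
\begin{equation}\label{e:bd}
|u-U|\le C\omega,\qquad|e-e_v|\le C\be,\qquad|c_{ij}|\le C\eps_i .
\end{equation}
For fixed $N$, the solution is continuous in the configuration and $C^1$ in $(v,y)$.
\end{proposition}
\begin{proof}
We first show that $\|L_gU-U^q-e_v\|_{\omega'}\le C$. By \eqref{e:Lg} and $\beta<\gamma$,
$$\sum_j|L_g(\chi_0B_j)-(\chi_0B_j)^q|\le C\rho^{\beta-2}\sum_jB_j\le C\rho^{-\gamma-2}\sum_j\lambda_j^\beta\le C\eps\rho^{-\gamma-2}.$$
If $U_*$ is any one summand of $U$, then
$$0\le U^q-v^q-\sum(\chi_0B_j)^q\le qU^{q-1}(U-U_*).$$
By \eqref{e:dom}, this is at most $C\eps\rho^{-\gamma-2}$ for a suitable choice of $U_*$.

Write $u=U+\psi$. The constraints prescribe $\Pi_v\psi=O(\be)$ and $\ip\psi{\zeta_{ij,l}}=O(\eps_i)$, again by \eqref{e:dom}. Fix $C_1$. For $|\xi|\le C_1\omega$, the difference $(U+\xi)_+^{q-1}-U^{q-1}$ is $o(\rho^{-2})$, because $\rho^\gamma U\le C$ and $\rho^\gamma\omega\le C\be$. In case (II) of \eqref{e:dich} it is even $o(1)$. Therefore the map
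$$\psi\longmapsto(U+\psi)_+^q-U^q-qU^{q-1}\psi$$
has Lipschitz constant $o(1)$ on the ball $\|\psi\|_\omega\le C_1$, with values measured in $\|\cdot\|_{\omega'}$.

For $C_1$ large, Lemma \ref{l:lin} and the contraction principle give a unique solution in this ball, and it has norm at most $C_1/2$. The linearization at the solution is invertible. The last assertion follows from the implicit function theorem and uniqueness.
\end{proof}

We define $\mathcal J(v,y)=J_g(u)$, where $u$ is given by Proposition \ref{p:proj}.

\section{Interior Analysis}\label{s:int}

In this section we fix a point $p\in X$ and compute the derivatives of $\mathcal J$ in the parameters of its string. The interactions between neighbors are
$$I_0=\kappa\lambda_1^\gamma v(p),\qquad I_j=\kappa\lambda_{j+1}^\gamma B_j(0)=2^\gamma\kappa\Big(\frac{\lambda_{j+1}}{\lambda_j(1+|z_j|^2)}\Big)^\gamma\quad(1\le j<N).$$
All of them are $O(\eps^2)$. With $P$ as in Lemma \ref{l:P}, put
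$$P_v(z)=\begin{cases}P(z)&\text{if }2d<\gamma,\\ P(z)+\kappa v(p)&\text{if }2d=\gamma,\\ \kappa v(p)&\text{if }2d>\gamma.\end{cases}$$
In each case $P_v$ is a positive polynomial of degree at most $m$. Define
$$\mathcal J^0=-\lambda_1^mP_v(z_1)-\sum_{j=1}^{N-1}I_j,\qquad T_j=\sum_{j'>j}\lambda_{j'}\partial_{\lambda_{j'}} .$$

\begin{proposition}\label{p:force}
There is $\eta>0$ such that, for $1\le j<N$:
\begin{enumerate}
\item[a)] $\partial_{y_j}\mathcal J=\partial_{y_j}\mathcal J^0+o(\eps^2)$, and $\partial_{y_j}\mathcal J=0$ implies $c_j=0$;
\item[b)] $T_j\mathcal J=\mathcal P(r_j,u)+O(\eps^{2+\eta j})=T_j\mathcal J^0+o(\eps^2)$.
\end{enumerate}
\end{proposition}

We need two lemmas. Put $w_j=u-B_j$. For $r\le2r_0$ we have $\eps\rho^{-\gamma}\ge C^{-1}$. So \eqref{e:dom} and \eqref{e:bd} give $|w_j|\le C\eps\rho^{-\gamma}$ on $\{r_j/2\le r\le2r_{j-1}\}$. There,
$$L_gw_j-\mathcal Vw_j=-(L_g-L_\delta)B_j+e+\Sigma_c,\qquad\mathcal V=q\int_0^1(B_j+\xi w_j)_+^{q-1}d\xi .$$
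In scale-invariant H\"older norms, $\mathcal V=O(\rho^{-2})$ and the right side is $O(\eps\rho^{-\gamma-2})$. Schauder estimates give
\begin{equation}\label{e:w}
[w_j]_\rho\le C\eps\rho^{-\gamma}\le CB_j\quad\text{on }A_j,
\end{equation}
together with the corresponding H\"older bound on $\nabla^2w_j$.

\begin{lemma}\label{l:neck}
For $0\le j<N$, in $C^1_{\rm loc}(\R^n\setminus\{0\})$,
$$\eps^{-1}r_j^\gamma u(r_jx)=\frac{I_j}{\kappa\eps^2}+2^\gamma|x|^{-2\gamma}+o(1).$$
\end{lemma}
\begin{proof}
The expansion holds for $U$. The first term comes from $B_j$, or from $v$ if $j=0$, and the second comes from $B_{j+1}$. The rescaled functions $u$ are locally bounded, and their equations converge to Laplace's equation. So every limit of the rescaled difference $u-U$ is harmonic on $\R^n\setminus\{0\}$. By \eqref{e:bd} it is bounded by $C|x|^{-\gamma}$, and hence it vanishes.
\end{proof}

Set $\eta_j=\eps^{-1}\lambda_j^\beta+r_{j-1}^\beta+r_{j-1}^2$. Then $\eta_1\le C$, and $\eta_1=o(1)$ unless $p$ is curved. By \eqref{e:adm}, there is $\eta>0$ with $\sum_{j'>j}\eta_{j'}\le C\eps^{\eta j}$ for $j\ge1$.

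\begin{lemma}\label{l:met}
For $1\le j\le N$ and $Z=Z_{j,l}$,
$$\Big|\int_{A_j}Z(L_g-L_\delta)u\Big|+\int_{A_j}|Dw_j|\,|(L_g-L_\delta)u|+\int_{A_j}|e|B_j\le C\eps^2\eta_j .$$
Moreover, $\int_{A_j}ZL_1^hB_j=O(\eps^2r_{j-1}^\beta)$.
\end{lemma}
\begin{proof}
Note that $|Z|\le CB_j$ and $[B_j]_\rho\le CB_j$. By \eqref{e:ein}, the integral of $ZL_1^{\chi_0h}B_j$ over $\R^n$ vanishes. So its integral over $A_j$ is at most
$$C\int_{\R^n\setminus A_j}r^{\beta-2}B_j^2\le C\eps^2r_{j-1}^\beta .$$
Since $\beta<\gamma$, \eqref{e:Lg} gives
$$\int_{A_j}\big|Z(L_g-L_\delta-L_1^h)B_j\big|\le C\lambda_j^{2\beta}\le C\eps\lambda_j^\beta .$$
By \eqref{e:Lg} and \eqref{e:w}, both $Z(L_g-L_\delta)w_j$ and $Dw_j\,(L_g-L_\delta)u$ are bounded by $C\eps r^{\beta-2-\gamma}B_j$. The integral of this function over $\R^n$ is at most $C\eps\lambda_j^\beta$. Finally, $|e|\le C$ and $\int_{A_j}B_j\le C\lambda_j^\gamma r_{j-1}^2\le C\eps^2r_{j-1}^2$.
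\end{proof}

\begin{proof}[Proof of Proposition \ref{p:force}]
Differentiating the constraints in \eqref{e:proj}, we get
\begin{equation}\label{e:dJ}
\partial_{y_{j,l}}\mathcal J=\sum_{l'}c_{j,l'}\big(\ip{\zeta_{j,l'}}{Z_{j,l}}-\ip{\partial_{y_{j,l}}\zeta_{j,l'}}{w_j}\big).
\end{equation}
The last pairing is $O(\eps)$. This proves the second assertion of a).

Write $B=B_j$, $w=w_j$, $Z=Z_{j,l}$ and $\mathcal N=u_+^q-B^q-qB^{q-1}w$. Multiply \eqref{e:proj} by $Z$ and integrate over $A_j$:
\begin{equation}\label{e:test}
\sum_{l'}c_{j,l'}\ip{\zeta_{j,l'}}Z=a\int_{\partial A_j}(w\partial_\nu Z-Z\partial_\nu w)+\int_{A_j}Z\big((L_g-L_\delta)u-\mathcal N-e\big).
\end{equation}

We rescale as in Lemma \ref{l:neck} and neglect errors $o(1)$ in $C^1$. At the outer boundary, $w$ becomes $I_{j-1}/(\kappa\eps^2)$ and $Z$ becomes $\delta_{l0}\gamma2^\gamma|x|^{-2\gamma}$. At the inner boundary, $w$ becomes $2^\gamma|x|^{-2\gamma}$ and $Z$ becomes $\partial_{y_{j,l}}I_j/(\kappa\eps^2)$. So the boundary term in \eqref{e:test} is
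$$-\partial_{y_{j,l}}(I_{j-1}+I_j)+o(\eps^2).$$

By \eqref{e:w}, $|Z\mathcal N|\le C\eps^2B^{q-1}r^{-2\gamma}$. This majorant is scale invariant and integrable on $\R^n$. With Lemma \ref{l:met}, it follows from \eqref{e:test} that $c_j=O(\eps^2)$. Then \eqref{e:dJ} shows that $\partial_{y_{j,l}}\mathcal J$ equals \eqref{e:test} up to $O(\eps^3)$. The term containing $e$ is $o(\eps^2)$.

It remains to treat $\int_{A_j}Z((L_g-L_\delta)u-\mathcal N)$. Take any sequence of configurations and indices with $\be\to0$. Along a subsequence, $z_j\to z$, and $\eps^{-1}\lambda_j^\gamma w(\lambda_jx)$ converges in $C^2_{\rm loc}(\R^n\setminus\{0\})$ to a function $\psi$ with $[\psi]_r\le Cr^{-\gamma}$. It is orthogonal to the $\zeta_{(0,z),l}$. Since $c_j/\eps\to0$, it solves
$$(L_\delta-qB_{(0,z)}^{q-1})\psi=-\vartheta L_1^HB_{(0,z)}.$$
Here $\vartheta=\lim\lambda_1^d/\eps$ if $p$ is curved and $j=1$; in all other cases the right side is zero.

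In those other cases $\psi=0$ by Lemma \ref{l:liou}. Then $\int_{A_j}Z\mathcal N=o(\eps^2)$ by dominated convergence, and the metric term is $o(\eps^2)$ by Lemma \ref{l:met}.

If $p$ is curved and $j=1$, Lemma \ref{l:liou} gives $\psi=\vartheta\psi_{(0,z)}$. The term $\int_{A_1}ZL_1^hB$ is $o(\eps^2)$ by Lemma \ref{l:met}. To the other terms we apply dominated convergence, with the majorants above and those in the proof of Lemma \ref{l:met}. With $B$ and $Z$ now taken at $(0,z)$, the integral divided by $\eps^2$ tends to
$$\int_{\R^n}Z\Big(\vartheta^2L_2^HB+\vartheta L_1^H\psi-\tfrac{q(q-1)}2B^{q-2}\psi^2\Big)=\vartheta^2\partial_{y_l}\mathcal F_H(0,z).$$
Here we used \eqref{e:dF} and an integration by parts, which is allowed because $d<\gamma$. So in this case the integral equals $-\partial_{y_{1,l}}(\lambda_1^{2d}P(z_1))+o(\eps^2)$. Since $I_0=o(\eps^2)$ when $2d<\gamma$, this proves a).

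For b) we use the fact that $\zeta_{j,l}$ depends on $\lambda_j$ by dilation. This gives $\ip{\lambda_j\partial_{\lambda_j}\zeta_{j,l}}{w_j}=-\ip{\zeta_{j,l}}{Dw_j}$. So \eqref{e:dJ} becomes the exact identity
$$\lambda_j\partial_{\lambda_j}\mathcal J=\sum_lc_{j,l}\ip{\zeta_{j,l}}{Du}\qquad(1\le j\le N).$$
Summing and using \eqref{e:poh},
$$T_j\mathcal J=\int_{r<r_j}(L_gu-u_+^q-e)Du=\mathcal P(r_j,u)+\sum_{j'>j}\int_{A_{j'}}\big((L_g-L_\delta)u-e\big)Du .$$
On $A_{j'}$ we have $Du=Z_{j',0}+Dw_{j'}$, so the sum is $O(\eps^{2+\eta j})$ by Lemma \ref{l:met}. Finally, Lemma \ref{l:neck} gives $\mathcal P(r_j,u)=-\gamma I_j+o(\eps^2)$, and $T_j\mathcal J^0=-\gamma I_j$.
\end{proof}

\section{Exterior Analysis}\label{s:ext}

\begin{lemma}\label{l:dv}
We have $d_v\mathcal J=df+O(\be)$, and $d_v\mathcal J=0$ implies $e=0$.
\end{lemma}
\begin{proof}
Let a dot denote differentiation along a vector $\dot v\in T_vV$. The last constraints in \eqref{e:proj} do not involve $v$, so $\dot{\mathcal J}=\ip e{\dot u}$. Differentiating $\Pi_v(u-v)=0$ gives
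$$\dot{\mathcal J}=\ip e{\dot v}-\ip{\dot\Pi_ve}{u-v}.$$
Now use $\|u-v\|_{L^1}\le C\be$, \eqref{e:bd} and R3).
\end{proof}

This suffices for i)--iii). For \eqref{e:rate} and Theorem \ref{t:crit} we need to know how an end acts on the background. In the rest of this section $V$ is the standard reduction and $V_0$ is a small neighborhood of $1$ in $V$. Functions are expressed relative to $g_0$. We write $L=L_{g_0}$, $\Pi$ for the projection onto $K$, and
$$Q=u_+^q-v^q-qv^{q-1}(u-v).$$
By convexity, $Q\ge0$.

\begin{lemma}\label{l:L1}
Let $v\in V_0$ and $u\in L^q$ satisfy $u-v\perp K$ and $Lu-u_+^q=e+\Sigma$ in the sense of distributions, with $e\in K$ and $\Sigma\in L^1$. Then
\begin{gather*}
\|u-v\|_{L^1}+\|L(u-v)\|_{L^1}\le C\|Q+\Sigma\|_{L^1},\\
|e_v-e-\Pi(Q+\Sigma)|\le C\|v-1\|_\infty\|Q+\Sigma\|_{L^1}.
\end{gather*}
\end{lemma}
\begin{proof}
The function $w=u-v$ solves
$$(L-q)w=q(v^{q-1}-1)w+Q+\Sigma+e-e_v .$$
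The inverse of $L-q$ on $K^\perp$ is bounded in $L^1$. Projecting onto $K^\perp$ therefore bounds $w$, and projecting onto $K$ gives the second inequality. The bound on $Lw$ then follows from the equation.
\end{proof}

\begin{lemma}\label{l:mass}
Let $u$ be given by Proposition \ref{p:proj}. Put $\mu_i=\kappa\lambda_{i1}^\gamma u_0(p_i)$ and $\mu=\sum\mu_i$. Then $\|\Sigma_c\|_{L^1}=o(\mu)$, and for every continuous function $\phi$,
$$\int_MQ\phi\,dv_{g_0}=\sum_i\mu_i\phi(p_i)+o(\mu).$$
\end{lemma}
\begin{proof}
We have $\|\Sigma_c\|_{L^1}\le C\sum\eps_i\lambda_{ij}^\gamma=o(\mu)$. The measure $Q\,dv_{g_0}$ is $u_0$ times the corresponding measure formed relative to $g$. Fix $R$, rescale by $\lambda_{i1}$, and use $Q\le Cr^{-\gamma-2}$. Dominated convergence shows that the mass of $\{r\le R\lambda_{i1}\}$ is
$$u_0(p_i)\int_{r\le R\lambda_{i1}}B_{i1}^q+o(\mu_i).$$
The main term is $\mu_i(1+O(R^{-2}))$.

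Let $M_R$ be the complement of these balls, and let $w=u-v$. For every $\sigma>0$ we have $Q\le\sigma|w|+C_\sigma|w|^q$. On $M_R$, by \eqref{e:bd},
$$|w|^{q-1}\le C(\lambda_1^2r^{-4}+\eps^{q-1}r^{-2}+\be^{q-1})$$
in the charts, and $|w|^{q-1}\le C\be^{q-1}$ elsewhere. Hence
$$\|G(1_{M_R}|w|^{q-1})\|_\infty\le CR^{-2}+C\sum_i\eps_i^{q-1}|\log\eps_i| .$$
Since $|w|\le G|Lw|$ and $G$ is symmetric, Lemma \ref{l:L1} gives
$$\int_{M_R}Q\le\big(C\sigma+C_\sigma R^{-2}+o(1)\big)\big(\|Q\|_{L^1}+\|\Sigma_c\|_{L^1}\big).$$
Taking $\sigma$ small and then $R$ large, we first obtain $\|Q\|_{L^1}\le C\mu$, and then the assertion.
\end{proof}

\section{Constant Scalar Curvature on $M\setminus X$}\label{s:main}

The Main Theorem and Theorem \ref{t:yam} will be deduced from the following result.

\begin{theorem}\label{t:gen}
Let $\mathcal K$ be an essential set of solutions of \eqref{e:Y}. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)^k$, equation \eqref{e:Y} has a positive solution $u_\eps$ on $M\setminus X$ that is asymptotically Delaunay at $p_i$ with necksize $\eps_i$. As $\eps\to0$, the distance from $u_\eps$ to $\mathcal K$ in $C^\infty_{\rm loc}(M\setminus X)$ tends to zero.
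\end{theorem}

\subsection{The reduced energy}
Write $\tau_i=\tau(\eps_i)$ and define
$$\mathcal E(v,y)=\mathcal J(v,y)+\sum_i\tau_i\log\lambda_{iN}.$$
The added term pulls on the last bubble of each string. On each string we replace the scales $\lambda_1,\dots,\lambda_N$ by variables $s_0,\dots,s_{N-1}$, defined by
\begin{equation}\label{e:s}
m\lambda_1^mP_v(z_1)=\tau e^{s_0},\qquad\gamma I_j=\tau e^{s_j}\quad(1\le j<N).
\end{equation}
Let $b(z)=\log(1+|z|^2)$. A direct substitution shows that $\mathcal J^0+\tau\log\lambda_N$ equals $\tau\Phi$ plus a constant, where
$$\Phi=\frac{s_0-e^{s_0}}m-\frac1m\log P_v(z_1)+\sum_{j=1}^{N-1}\Big(\frac{s_j-e^{s_j}}\gamma+b(z_j)\Big).$$

The new coordinate fields are expressed through the old ones as follows. We have $\partial_{s_0}=T_0/m$, where $T_0=\lambda_1\partial_{\lambda_1}+T_1$, and $\partial_{s_j}=T_j/\gamma$ for $j\ge1$. The new $\partial_{z_j}$ differs from the old one by bounded multiples of $T_j$ and $T_0$. The new $d_v$ differs from the old one by bounded multiples of the fields $T_0$ of the $k$ strings. So Proposition \ref{p:force} and Lemma \ref{l:dv} give, in the new coordinates,
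\begin{equation}\label{e:exp}
\tau^{-1}\partial_{s_j}\mathcal E=\partial_{s_j}\Phi+o(1),\qquad\tau^{-1}\partial_{z_j}\mathcal E=\partial_{z_j}\Phi+o(1),\qquad d_v\mathcal E=df+o(1).
\end{equation}

\begin{lemma}\label{l:Om}
For each $p\in X$ there is a smooth compact contractible domain $\Omega\subset\R^n$ with the following property. For all $z\in\partial\Omega$ and $v\in V_0$, some vector at $z$ points strictly into $\Omega$ and strictly decreases $b-\frac1m\log P_v$.
\end{lemma}
\begin{proof}
The polynomials $P_v$, $v\in V_0$, differ by constants. Let $P_*$ be the smallest of them, and put $\Theta=\log P_*-\frac{3m}4b$. Since $\deg P_*\le m$, we have $\Theta\to-\infty$ at infinity. The set
$$S=\{z:\ dP_*=\xi\,db\text{ at }z\text{ for some }\xi\ge\tfrac{3m}4P_*(z)\}$$
is semialgebraic. If it were unbounded, the curve selection lemma \cite{BCR} would give a $C^1$ curve in $S$ along which $|z|$ increases to infinity. But $\Theta$ is nondecreasing along such a curve. So $S$ is bounded.

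Take $\Omega=\{\Theta\ge-A\}$ with $A$ so large that $S$ lies in its interior. Since $d\Theta\ne0$ outside $S$, the domain $\Omega$ is smooth and is a deformation retract of $\R^n$. At a point of $\partial\Omega$, no convex combination of the covectors
$$dP_*-\tfrac{3m}4P_*\,db\qquad\text{and}\qquad dP_*-mP_v\,db$$
vanishes. So both are positive on some vector, and this is the vector required.
\end{proof}

Let $\mathbb B$ be the closed unit ball of $\R^n$. From now on the variables $(s,z)$ range over
$$\mathcal Z_N=\prod_{i=1}^k\big([-1,1]^N\times\Omega_i\times\mathbb B^{N-2}\big).$$
Here $z_{i1}\in\Omega_i$, and $z_{ij}\in\mathbb B$ for $2\le j<N$. We fix $C_0$, independently of $N$, so that these values and all nearby ones give configurations.

\subsection{Passing to infinite strings}

\begin{lemma}\label{l:lim}
Suppose that for every $N$ there is a configuration, with $\be$ small and $(s,z)\in\mathcal Z_N$, at which $e=0$ and $\partial_s\mathcal E=\partial_z\mathcal E=0$. Suppose also that the vectors $\eps$ of these configurations converge to a vector $\eps^*$ with positive entries. Then the corresponding functions $u$ subconverge on $M\setminus X$ to a positive solution of \eqref{e:Y} that is asymptotically Delaunay at $p_i$ with necksize $\eps_i^*$.
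\end{lemma}
\begin{proof}
On each string, the hypothesis says that $\partial_{y_j}\mathcal J=0$ and $T_j\mathcal J=-\tau$ for $1\le j<N$. By Proposition \ref{p:force},
$$c_j=0,\qquad\mathcal P(r_j,u)=-\tau+O(\eps^{2+\eta j})\qquad(1\le j<N).$$
In particular $\|\Sigma_c\|_{L^1}\le C\sum_i\lambda_{iN}^\gamma\to0$.

By \eqref{e:bd}, $|u|\le Cr^{-\gamma}$ near $X$. Along a subsequence, $v$ and each $y_{ij}$ converge, and $u$ converges in $C^2_{\rm loc}(M\setminus X)$. By dominated convergence, the limit satisfies $u=G(u_+^q)$. By \eqref{e:bd} again, it satisfies $u\ge C^{-1}\lambda_j^{-\gamma}$ on the spheres $r=\lambda_j$. Hence $u>0$.

The ratios $\lambda_{j+1}/\lambda_j$ are bounded below in terms of $\eps^*$, and $u^{q-1}\le Cr^{-2}$. So Harnack's inequality gives $\inf r^\gamma u>0$ near each $p_i$. Finally $\mathcal P(r_j,u)\to-\tau(\eps_i^*)$ as $j\to\infty$, and Lemma \ref{l:asy} applies.
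\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:gen}]
Let $\mathcal B\subset V$ be a block with $H_*(\mathcal B,\mathcal B^-)\ne0$, and let $V_0$ be a compact neighborhood of it. We claim that, for $\be$ below a threshold independent of $N$, the set $\mathcal B\times\mathcal Z_N$ is a block for $\mathcal E$. Its exit faces are those of $\mathcal B$ and the faces $s_{ij}=\pm1$.

Consider a boundary point. For each factor whose coordinate lies on a face, choose a vector tangent to that factor:
\begin{itemize}
\item for $\mathcal B$, the vector from the definition of a block;
\item for $s_j=\pm1$, the vector $\pm\partial_{s_j}$;
\item for $z_1\in\partial\Omega$, the vector of Lemma \ref{l:Om};
\item for $|z_j|=1$ with $j\ge2$, the vector $-z_j$.
\end{itemize}
By compactness, these vectors can be chosen bounded, and with the derivative of $f$ or of $\Phi$ along them at most $-c$, where $c>0$ does not depend on $N$. By \eqref{e:exp}, each of them strictly decreases $\mathcal E$. Their sum has the required properties, and the claim follows.

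The domains $\Omega_i$ and $\mathbb B$ are contractible. So the homology of this block relative to its exit set is $H_{*-kN}(\mathcal B,\mathcal B^-)\ne0$. By Lemma \ref{l:waz}, $\mathcal E$ has a critical point. There $d_v\mathcal J=0$, so $e=0$ by Lemma \ref{l:dv}.

Lemma \ref{l:lim} now gives a solution $u_\eps$ with necksizes $\eps_i$. By \eqref{e:bd}, there is $v\in\mathcal B$ such that $u_\eps-v=O(\be)$ on each compact subset of $M\setminus X$. To finish, take blocks in smaller and smaller neighborhoods of $\mathcal K$, and use each of them only when $\be$ is sufficiently small. Elliptic regularity upgrades uniform convergence to smooth convergence.
\end{proof}

\begin{proof}[\bf Proof of the Main Theorem and of Theorem \ref{t:yam}]
Theorem \ref{t:gen} with $\mathcal K=\{u_0\}$ gives i)--iii). Together with Lemma \ref{l:yam} it gives Theorem \ref{t:yam}.

Let $g_0$ be nondegenerate, and use the standard reduction $V=\{1\}$. In the notation of Section \ref{s:ext}, $(L-q)(u-1)=Q+\Sigma_c$. The operator $(L-q)^{-1}$ is compact from measures to $L^1$. So Lemma \ref{l:mass} gives
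$$u-1=a^{-1}\sum\mu_i\Gamma_{p_i}+o(\mu)\quad\text{in }L^1.$$
Away from $X$ we have $Q=o(1)|u-1|$, so elliptic estimates make this expansion locally uniform. It is uniform in $N$, and so it passes to the limit. By \eqref{e:adm}, $\mu_i\asymp\eps_i^{2\gamma/m_i}$. This is \eqref{e:rate}.
\end{proof}

\section{Degenerate Metrics}\label{s:deg}

In this section $V$ is the standard reduction, and we use the notation of Section \ref{s:ext}. Recall that $e_v=\nabla f(\phi)$ for $v=v_\phi$.

\begin{proof}[\bf Proof of Theorem \ref{t:crit}]
{\it Step 1: b) implies a).} Let $u=u_\nu$ be the conformal factors. Points have zero capacity, so the positive supersolution $u$ extends across $X_\nu$. That is, $u^q\in L^1$, and $Lu$ is the sum of $u^q$ and nonnegative Dirac masses on $X_\nu$. The masses vanish, because the Green function is not in $L^q$. Hence $\int u^q=\int u$. So the functions $u_\nu$ are bounded in $L^q$, and therefore they converge to $1$ in $L^1$.

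Let $\phi_\nu=\Pi(u_\nu-1)\to0$ and $v=v_{\phi_\nu}$. Lemma \ref{l:L1} applies with $e=\Sigma=0$. Put $\sigma_\nu=\int Q$. By completeness $u_\nu$ is unbounded, so $\sigma_\nu>0$. Moreover $\sigma_\nu\to0$, since $\int u_\nu^q=\int u_\nu\to\int1$.

Outside any fixed neighborhood of $X$ we have $Q=o(1)|u-v|$. By Lemma \ref{l:L1}, the integral of $Q$ over this region is $o(\sigma_\nu)$. So the measures $Q\,dv_{g_0}/\sigma_\nu$ subconverge to a probability measure $\sum\theta_i\delta_{p_i}$. The second inequality of Lemma \ref{l:L1} now gives $\nabla f(\phi_\nu)/\sigma_\nu\to\sum\theta_i\pi_{p_i}$.

{\it Step 2: the case $X_\nu=X$.} Suppose that the $\pi_{p_i}$ span $K$ and that
$$\nabla f(\phi_\nu)/\sigma_\nu\to\sum\theta_i^*\pi_{p_i},\qquad\text{with all }\theta_i^*>0 .$$
Choose an affine map $\xi\mapsto\theta(\xi)$ from $K$ to $\R^k$ such that $\theta(0)=\theta^*$ and $\sum(\theta_i(\xi)-\theta_i^*)\pi_{p_i}=\xi$. Let $\Xi\subset K$ be a closed ball about $0$ on which all $\theta_i$ are positive.

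Fix a large $\nu$ and put $v=v_{\phi_\nu}$. Given $(\xi,s,z)\in\Xi\times\mathcal Z_N$, we define a configuration as follows. The condition $\mu_i=\sigma_\nu\theta_i(\xi)$ determines $\lambda_{i1}$. The first equation of \eqref{e:s} then determines $\eps_i$, and the others determine the remaining scales. The $\eps_i$ stay in a compact subset of $(0,1)$ that is independent of $N$, and they tend to zero as $\nu\to\infty$. By Lemmas \ref{l:L1} and \ref{l:mass},
$$e/\sigma_\nu=-\xi+o(1)\qquad\text{as }\nu\to\infty,$$
uniformly in $N$ and in the parameters.

Consider the continuous map
$$(\xi,s,z)\longmapsto\big(e/\sigma_\nu,\ \tau^{-1}\partial_s\mathcal E,\ \tau^{-1}\partial_z\mathcal E\big),$$
where the derivatives are those of \eqref{e:exp}, taken at fixed $\eps$. Each component is uniformly close to the corresponding component of the product map $(-\xi,\partial_s\Phi,\partial_z\Phi)$. Each factor of this product is bounded away from zero on the boundary of its domain, and has degree $\pm1$. For $z_1$ this follows from Lemma \ref{l:Om}: the gradient is homotopic on $\partial\Omega$, through nonvanishing fields, to the outward normal, whose degree is the Euler characteristic of $\Omega$, namely $1$.

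So for large $\nu$ our map has a zero for every $N$. Lemma \ref{l:lim}, applied along a subsequence, gives an asymptotically Delaunay solution on $M\setminus X$. By \eqref{e:bd}, these solutions converge to $1$ as $\nu\to\infty$.

{\it Step 3: a) implies b).} Let $\ell=\sum\theta_i\pi_{p_i}\in\mathcal C$ be as in a), and let $O$ be any neighborhood of $X$. We claim that $\ell$ is interior to the convex cone generated by $\{\pi_p:p\in O\}$. If not, there is a nonzero $\phi\in K$ with $\phi\ge0$ on $O$ and $\ip\phi\ell\le0$. Then $\phi(p_i)=0$ for some $i$. Since $\Delta\phi=-n\phi\le0$ on $O$, the strong maximum principle shows that $\phi$ vanishes near $p_i$. This contradicts unique continuation.

By Steinitz's theorem on convex hulls, $\ell$ is interior to the cone generated by at most $2\dim K$ of the vectors $\pi_p$ with $p\in O$. Let $X'$ be the union of $X$ and these points. The $\pi_p$ with $p\in X'$ span $K$, and $\ell$ is a combination of all of them with positive coefficients. So Step 2 applies to $X'$. Shrinking $O$ to $X$ and taking a diagonal sequence proves b).
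\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:sharp}]
a) One direction is the Main Theorem. Suppose that $\dim K=1$ and that $g_0$ is not essential. Then $f'$ does not take both signs in every neighborhood of $0$. Otherwise every neighborhood would contain an interval $I$ with $f'$ of opposite signs at its endpoints. Such an interval is a block with exit set $\emptyset$ or $\partial I$, and its relative homology is nonzero in both cases.

Hence $\mathcal C$ lies in a closed half-line. A generator of $K$ has mean zero, so it changes sign. Thus $\pi_p\notin\mathcal C$ for $p$ in a nonempty open set. By Theorem \ref{t:crit}, the conclusion of the Main Theorem fails at these points.

b) Let $T(\eps)$ be the period of $\varphi_\eps$. By Sard's theorem we can choose an arbitrarily large $\Lambda$ such that all the numbers $\Lambda/j$, $j\in\mathbb N$, are regular values of $T$. Let $M=(\R/\Lambda\mathbb Z)\times\Sp^{n-1}$. For large $\Lambda$ the product metric is not a Yamabe minimizer, since its Yamabe quotient exceeds that of the sphere. By \cite[Theorem 8.1]{CGS}, a minimizer has the form
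$$g_0=\varphi_\eps^{4/(n-2)}(dt^2+d\theta^2),\qquad T(\eps)=\Lambda/j .$$

If $\phi\in K$, then $\varphi_\eps\phi$ is a periodic solution of the linearized equation. By Lemma \ref{l:jac} it is a combination of $\varphi_\eps'$ and $\partial_\eps\varphi_\eps$. The latter is unbounded, because $T'(\eps)\ne0$. So $K$ is spanned by $\varphi_\eps'/\varphi_\eps$.

The functions $\varphi_\eps(\cdot+t_0)/\varphi_\eps$ solve \eqref{e:Y} for $g_0$, and they fill out the standard reduction near $1$. Therefore $\nabla f\equiv0$ and $\mathcal C=\{0\}$. Condition a) of Theorem \ref{t:crit} thus fails for $X=\{p\}$ whenever $\varphi_\eps'\ne0$ at $p$.
\end{proof}

\end{document}
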